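# Steady water waves generated by wind: the sharp inviscid threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Euler equations for a uniform wind over still water. The interface is smooth and the water is irrotational, while the air may be any bounded weak solution satisfying the local energy inequality. In this class the threshold for nonlinear stability is not the Kelvin–Helmholtz speed (about 660 cm/s) but the least phase speed $c_*$ of free water waves (about 23 cm/s). Below $c_*$ the laminar flow is stable. Above $c_*$ there is a global solution that tends to the laminar flow as $t\to-\infty$ and is exactly a nontrivial traveling wave for $t\ge0$. For light air, Stokes waves of large amplitude are reached under an explicit energy condition. For an atmosphere of small total mass, the final wave can be taken to be the orbitally stable minimizer of the energy.

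**Key words.** wind waves, Kelvin–Helmholtz instability, traveling waves, convex integration, nonlinear stability

## 1. Introduction

A uniform wind over still water is an exact solution of the Euler equations. In the oldest account of wind waves, which goes back to Kelvin [19], this flow loses stability and gives way to a train of traveling waves. The account has two gaps. First, linear instability begins only at about 660 cm/s, whereas ripples appear in winds of about 1 m/s. Second, to our knowledge no solution has been shown to pass from the laminar state to a traveling wave. Walsh, Bühler and Shatah [20] constructed small steady air–water waves as candidates for the final state, and left the time-dependent question aside.

Real wind is turbulent. In this paper we allow for turbulence without adding anything to the equations: the air velocity is only required to be a bounded weak solution that nowhere creates energy. For such solutions we find the exact threshold of instability and follow the instability all the way to a steady wave.

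We first set up the model and summarize the results. Each theorem is stated precisely at the head of the section that proves it.

### 1.1. Eulerian formulation

Let $\mathbb T=\mathbb R/L\mathbb Z$. Air of density $\rho_1>0$ and water of density $\rho_2>\rho_1$ fill
$$\Omega_1(t)=\{x\in\mathbb T,\ \eta(x,t)<y<\ell\},\qquad \Omega_2(t)=\{x\in\mathbb T,\ -d<y<\eta(x,t)\},$$
where $\ell<\infty$, $d\le\infty$, and $\eta$ has mean zero. The surface tension is $\sigma\ge0$. We write
$$G=g(\rho_2-\rho_1),\quad M=\rho_1\ell L,\quad N=(-\eta_x,1),\quad \kappa=\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x,\quad \nabla^\perp=(\partial_y,-\partial_x).$$
Thus $M$ is the mass of the air. We add $\rho_1gy$ to the pressure in both fluids, after which gravity enters only through $G$.

A smooth water flow that starts from rest has velocity $\nabla\varphi$ with $\varphi$ periodic, and we consider only flows of this form. The potential is determined by the motion of the interface:
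$$\Delta\varphi=0\ \text{ in }\Omega_2(t),\qquad \nabla\varphi\cdot N=\eta_t\ \text{ on }y=\eta,\qquad \varphi_y=0\ \text{ on }y=-d.$$
If $d=\infty$, the last condition is replaced by decay of $\nabla\varphi$. By the laws of Bernoulli and Young–Laplace, the water moves in this way exactly when the air exerts the pressure
$$\Pi:=-\rho_2\big(\varphi_t+\tfrac12|\nabla\varphi|^2\big)\big|_{y=\eta}-G\eta+\sigma\kappa,$$
up to a function of $t$ that can be absorbed in the air pressure. The two-fluid problem therefore reads
$$\left\{\begin{array}{ll}\rho_1(u_t+u\cdot\nabla u)+\nabla p=0,\quad \operatorname{div}u=0&\text{in }\Omega_1(t),\\ u\cdot N=\eta_t,\quad p=\Pi&\text{on }y=\eta,\\ u_2=0&\text{on }y=\ell.\end{array}\right.\tag{1.1}$$
The *laminar flow* with wind speed $U$ is $\eta=0$, $u=U\mathbf e_1$.

### 1.2. Two critical speeds

The admissible wavenumbers are $k\in\{k_1,2k_1,\dots\}$, where $k_1=2\pi/L$. Put
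$$\alpha_k=\rho_2k\coth(kd),\qquad\beta_k=\rho_1k\coth(k\ell),\qquad\gamma_k=G+\sigma k^2 .$$
Linear waves on the laminar flow have speeds $c$ solving
$$D_k(c):=\alpha_kc^2+\beta_k(U-c)^2-\gamma_k=0 .$$
Define positive speeds by
$$c_k^2=\frac{\gamma_k}{\alpha_k},\qquad U_k^2=c_k^2\Big(1+\frac{\alpha_k}{\beta_k}\Big),\qquad\text{and put}\quad c_*=\inf_kc_k .$$
The roots of $D_k$ are real and distinct exactly when $|U|<U_k$, so $\inf_kU_k$ is the Kelvin–Helmholtz threshold. For air over deep water and a long period, $\inf_k U_k\approx660$ cm/s and $c_*\approx23$ cm/s.

If $c_k<U<U_k$, the faster wave is linearly neutral, but its energy in the frame of the wind is negative. It is classical that such waves grow when suitable dissipation is added [1, 6]. The condition that the wind outrun the wave also appears in Jeffreys' sheltering theory [12], which postulates a pressure law, and in the theory of Miles [15], which needs a curved wind profile. Here the same condition comes out of (1.1) itself, for a uniform wind.

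### 1.3. Informal statement of results

Solutions are understood in the weak sense of Definition 2.1.

(i) If $|U|<c_*$, the laminar flow is nonlinearly stable in the energy norm. See Theorem 3.1.

(ii) If $U>c_*$, there is a solution that tends uniformly to the laminar flow as $t\to-\infty$ and is a nontrivial smooth traveling wave for $t\ge0$. This requires only a mild bound on $\rho_1/\rho_2$, together with an upper bound on $U$ when $\sigma=0$. See Theorem 5.1.

(iii) A Stokes wave with energy $E$ and momentum $P$ can be generated only if $E+P^2/(2M)\le UP$. For light air it is generated whenever the strict inequality holds along its branch and $U$ exceeds the linear speed of that branch. No smallness of the amplitude is needed. See Theorem 6.1.

(iv) If $\sigma>0$, $U>c_*$, a single mode attains $c_*$, and $M$ is small, then the energy at the momentum of the wind has a unique minimizer up to translation. It is a Stokes wave with the air moving at the wave speed. It is orbitally stable, and for light air the wind generates it. See Theorem 7.1.

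The existence statements rest on one principle, Theorem 4.1: a solution can follow any path of steady waves that leaves the laminar flow with the same momentum and lower energy. The energy released is stored as turbulence in the air, and the resulting Reynolds stress moves the wave along the path.

The scope of these results should be clear. For $t<0$ the air velocities we construct are merely bounded, and they need not obey Kelvin's circulation theorem. They are not unique. We prove no growth rate, and we do not claim that they are vanishing viscosity limits or that smooth solutions are unstable below the Kelvin–Helmholtz threshold. The stability statements apply as long as a solution exists. The case $U=c_*$ is not treated.

We turn to earlier work. Bühler, Shatah, Walsh and Zeng [5] proved Miles' criterion for linear instability. Shatah and Zeng [17] construct local unstable manifolds for spectrally unstable interfaces, including those above the Kelvin–Helmholtz threshold. Neither result concerns linearly stable flows or identifies a final state. Convex integration for the Euler equations is due to De Lellis and Székelyhidi [8, 9]. It was applied to vortex sheets in a single fluid in [13, 18], where the sheet is replaced by a turbulent zone. In our solutions the interface remains smooth.

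Our Lemma 4.3 is a version of the theorem of Gebhard and Kolumbán [11] on subsolutions with an energy flux. We include a proof because we need a moving domain and a scale-invariant bound. The energy–momentum method behind (i) and (iv) is classical; for water waves see [2, 3, 14]. Here it is carried out with no a priori bound on the slope of the interface or on derivatives of the air velocity.

## 2. Formulation

### 2.1. Dissipative solutions

In the next definition $\int_{\rm air}$ is the space-time integral over the air region, and $\int_{\rm surf}$ is the integral over the interface with respect to $dx\,dt$. Test functions are smooth up to the boundary and compactly supported in time.

**Definition 2.1.** A *dissipative solution* on an open time interval consists of a smooth $\eta$ with $-d<\eta<\ell$ and mean zero, and of $u,p$ that are bounded on compact time intervals, such that
$$\int_{\rm air}u\cdot\nabla\xi+\int_{\rm surf}\eta_t\xi=0,\tag{2.1}$$
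$$\int_{\rm air}\big[\rho_1u\cdot\Xi_t+(\rho_1u\otimes u+pI):\nabla\Xi\big]+\int_{\rm surf}\Pi\,\Xi\cdot N=0,\tag{2.2}$$
$$\int_{\rm air}\big[\tfrac12\rho_1|u|^2\xi_t+(\tfrac12\rho_1|u|^2+p)\,u\cdot\nabla\xi\big]+\int_{\rm surf}\Pi\eta_t\,\xi\ge0 .\tag{2.3}$$
Here $\xi$ is arbitrary in (2.1), $\Xi_2=0$ on the lid in (2.2), and $\xi\ge0$ in (2.3).

These are the weak form of (1.1) and the local energy inequality [10]. Every smooth solution of (1.1) is a dissipative solution.

### 2.2. Energy and momentum

A *state* is a triple $(\eta,\varphi,u)$, with $\eta(x)$ smooth as above, $\varphi$ periodic, $\nabla\varphi\in L^2(\Omega_2)$ and $u\in L^2(\Omega_1)$. Its potential energy, total energy and momentum are
$$\mathcal V(\eta)=\tfrac12G\int\eta^2+\sigma\mathcal L(\eta),\qquad\text{where }\ \mathcal L(\eta)=\int\big(\sqrt{1+\eta_x^2}-1\big),$$
$$\mathcal E=\tfrac12\rho_1\int_{\Omega_1}|u|^2+\tfrac12\rho_2\int_{\Omega_2}|\nabla\varphi|^2+\mathcal V(\eta),\qquad \mathcal P=\rho_1\int_{\Omega_1}u_1+\rho_2\int_{\Omega_2}\varphi_x .$$
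When $d=\infty$, the last integral is taken first in $x$. The energy in the frame of the wind, measured from the laminar flow, is
$$\mathcal H=\mathcal E-U\mathcal P+\tfrac12MU^2=\tfrac12\rho_1\int_{\Omega_1}|u-U\mathbf e_1|^2+\rho_2\int_{\Omega_2}\big(\tfrac12|\nabla\varphi|^2-U\varphi_x\big)+\mathcal V(\eta).\tag{2.4}$$

**Lemma 2.2 (Balance laws).** *Along a dissipative solution, outside a null set of times, $\mathcal P$ is constant and $\mathcal E$, $\mathcal H$ are nonincreasing.*

*Proof.* For any smooth motion of the interface, the transport theorem and Green's identity give
$$\frac d{dt}\Big(\tfrac12\rho_2\int_{\Omega_2}|\nabla\varphi|^2+\mathcal V\Big)=-\int\Pi\eta_t\,dx,\qquad \frac d{dt}\,\rho_2\int_{\Omega_2}\varphi_x=\int\Pi\eta_x\,dx.\tag{2.5}$$
Combine these with (2.2) for $\Xi=\xi(t)\mathbf e_1$ and with (2.3) for $\xi=\xi(t)$. ∎

### 2.3. Added mass and steady waves

Let $\varphi_\eta$ be the water potential with Neumann data $\nabla\varphi_\eta\cdot N=-\eta_x$. For every periodic $\phi$ we have $\int_{\Omega_2}\phi_x=\int_{\Omega_2}\nabla\varphi_\eta\cdot\nabla\phi$. Hence the *added mass* satisfies
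$$m(\eta):=\rho_2\int_{\Omega_2}|\nabla\varphi_\eta|^2=\rho_2\sup_\phi\int_{\Omega_2}\big(2\phi_x-|\nabla\phi|^2\big).$$
The supremum makes sense for Lipschitz $\eta$ of any mean. Its integrand is at most $1$, so
$$m(\eta)\le m(\zeta)+\rho_2\int(\eta-\zeta)\qquad\text{if }\zeta\le\eta.\tag{2.6}$$
For smooth $\eta$, the $L^2$ gradients of $m$ and $\mathcal V$ are
$$m'(\eta)=\rho_2\big(1-|\nabla\varphi_\eta-\mathbf e_1|^2\big)\big|_{y=\eta},\qquad\mathcal V'(\eta)=G\eta-\sigma\kappa .$$
If $\eta=s\cos kx+O(s^2)$ in $C^\infty$, then
$$m=\tfrac12\alpha_kLs^2+O(s^3),\qquad \mathcal V=\tfrac14\gamma_kLs^2+O(s^3),\qquad m'=2\alpha_ks\cos kx+O(s^2).\tag{2.7}$$

An interface translating with speed $c$ has $\varphi=c\varphi_\eta$, water momentum $cm(\eta)$, and
$$\Pi=\tfrac12c^2m'(\eta)-\mathcal V'(\eta).\tag{2.8}$$
A *steady wave* is a smooth solution of (1.1) depending only on $(x-ct,y)$. A *Stokes wave* is a smooth pair $(\eta,c)$ for which (2.8) is constant, that is, a classical one-fluid wave with gravity $G/\rho_2$.

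**Definition 2.3.** The wind $U$ *generates* the steady wave $W$ if there is a dissipative solution on $\mathbb R$ that equals a translate of $W$ for $t\ge0$ and satisfies, for every $n$,
$$\|\eta(t)\|_{C^n}+\|\nabla\varphi(t)\|_{L^\infty}+\|u(t)-U\mathbf e_1\|_{L^\infty}\to0\qquad\text{as }t\to-\infty .$$

## 3. Stability below the minimum speed

We measure the distance from the laminar flow by
$$\mathcal X=\tfrac12\rho_1\int_{\Omega_1}|u-U\mathbf e_1|^2+\tfrac12\rho_2\int_{\Omega_2}|\nabla\varphi|^2+\mathcal V(\eta).$$

**Theorem 3.1 (Stability).** *Let $\sigma>0$ and $|U|<c_*$. There are $\varepsilon,C>0$ such that, for every dissipative solution and almost every $t_0$ with $\mathcal X(t_0)\le\varepsilon$,*
$$\mathcal X(t)\le C\,\mathcal X(t_0)\qquad\text{for almost every }t>t_0 .$$
*In particular, the wind generates no wave other than the laminar flow.*

### 3.1. The added mass of a rough interface

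Small energy does not bound the slope of the interface, so $m$ cannot simply be expanded. The next lemma replaces the expansion, in a form that also serves §7. For a periodic function $h$ let $|h_j|$ be the amplitude of its harmonic with wavenumber $j$, and put $\mathcal V_j(h)=\frac14\gamma_jL|h_j|^2$.

**Lemma 3.2 (Added mass).** *Let $\sigma>0$ and $c_k=c_*$. Let $\vartheta\in[0,1)$ satisfy $c_*^2\le(1-\vartheta)c_j^2$ for all $j\ne k$. For smooth $\bar\eta$ and $h$ of mean zero, as $\|\bar\eta\|_{C^3}+\mathcal V(h)\to0$,*

(a) $\ \mathcal V(\bar\eta+h)-\mathcal V(\bar\eta)-\int\mathcal V'(\bar\eta)h\ \ge\ (1-o(1))\mathcal V(h)$,

(b) $\ \frac12c_*^2\big[m(\bar\eta+h)-m(\bar\eta)-\int m'(\bar\eta)h\big]\ \le\ (1-\vartheta+o(1))\mathcal V(h)+\vartheta\mathcal V_k(h)$,

(c) $\ \mathcal V_k(h)\le(1+o(1))\mathcal V(h)$.

*Proof.* The function $f(t)=\sqrt{1+t^2}$ satisfies $|(\log f'')'|\le3/2$. Taylor's formula therefore gives
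$$f(a+t)-f(a)-f'(a)t\ge e^{-3|a|/2}(f(t)-1)$$
for all $a,t$. This proves (a).

*Truncation.* Assume $h\ne0$. By the Cauchy–Schwarz inequality,
$$\|h\|_\infty^2\le\|h_x\|_{L^1}^2\le\mathcal L(h)\big(2L+\mathcal L(h)\big),\tag{3.1}$$
so $\delta:=\|h\|_\infty^{1/3}\to0$. Let $\zeta(x)=\inf_{x'}\big(h(x')+\delta|x-x'|\big)$ be the largest $\delta$-Lipschitz function below $h$. Then $|\zeta|\le\delta^3$.

On each component of $B=\{\zeta<h\}$, the function $\zeta$ is the minimum of two affine functions with slopes $\pm\delta$. It is concave there, lies below $h$, and agrees with $h$ at the endpoints. So its graph over the component is no longer than that of $h$. Consequently
$$\mathcal L(\zeta)\le\mathcal L(h),\qquad |B|\le3\delta^{-2}\mathcal L(h),\qquad\int(h-\zeta)\le6\delta\mathcal L(h)=o(1)\mathcal V(h).$$
Since $|\zeta_x|\le\delta$ and $\int\zeta^2\le\int h^2+\delta^6|B|$, it follows that
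$$\sum_j\mathcal V_j(\zeta)\le\tfrac12\int(G\zeta^2+\sigma\zeta_x^2)\le(1+o(1))\mathcal V(h),\qquad \mathcal V_k(\zeta)=\mathcal V_k(h)+o(1)\mathcal V(h).\tag{3.2}$$
This proves (c).

*Expansion.* Flatten the water region by $(x,y)\mapsto(x,y+\eta(x)\chi_0(y))$, where $\chi_0$ is a fixed cutoff with $\chi_0(0)=1$, supported in $(-d,0]$ and with bounded support. Then $m(\eta)=\rho_2\sup_\phi I(\eta,\phi)$, where
$$I(\eta,\phi)=-2\int\eta_x\,\phi(x,0)\,dx-\int_{\{-d<y<0\}}\mathsf a[\eta]\nabla\phi\cdot\nabla\phi .$$
The matrix $\mathsf a[\eta]$ is a smooth function of $(\eta,\eta_x,y)$. It equals the identity when $\eta=0$ and outside the support of $\chi_0$.

Let $\bar\phi$ be the maximizer for $\bar\eta$. Schauder estimates give $\|\nabla\bar\phi\|_\infty=o(1)$. By the Euler–Lagrange equation for $\bar\phi$,
$$I(\bar\eta+\zeta,\bar\phi+\phi)=I(\bar\eta+\zeta,\bar\phi)-2\int\zeta_x\phi(x,0)-2\int\big(\mathsf a[\bar\eta+\zeta]-\mathsf a[\bar\eta]\big)\nabla\bar\phi\cdot\nabla\phi-\int\mathsf a[\bar\eta+\zeta]\nabla\phi\cdot\nabla\phi .$$
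Expanding $\mathsf a$ pointwise shows that $\rho_2$ times the first term is $m(\bar\eta)+\int m'(\bar\eta)\zeta+o(1)\|\zeta\|_{H^1}^2$. The third term is at most $o(1)\|\zeta\|_{H^1}\|\nabla\phi\|_2$. The fourth is at most $-(1-o(1))\|\nabla\phi\|_2^2$. On the flat region, Fourier series give
$$\rho_2\sup_\phi\Big(-2\int\zeta_x\phi(x,0)-\|\nabla\phi\|_2^2\Big)=\sum_j\tfrac12\alpha_jL|\zeta_j|^2=\sum_j\frac{2\mathcal V_j(\zeta)}{c_j^2}.$$
Therefore
$$\tfrac12c_*^2\Big[m(\bar\eta+\zeta)-m(\bar\eta)-\int m'(\bar\eta)\zeta\Big]\le(1-\vartheta)\sum_j\mathcal V_j(\zeta)+\vartheta\mathcal V_k(\zeta)+o(1)\|\zeta\|_{H^1}^2 .$$
By (2.6), replacing $\zeta$ with $h$ on the left adds at most $C\int(h-\zeta)$. Now (3.2) gives (b). ∎

### 3.2. Proof of stability

*Proof of Theorem 3.1.* Fix $\nu$ with $|U|/c_*<\nu<1$. By Lemma 3.2(b) with $\bar\eta=0$ and $\vartheta=0$, there is $\varepsilon_0>0$ such that $\frac12U^2m(\eta)\le\nu^2\mathcal V(\eta)$ whenever $\mathcal V(\eta)\le\varepsilon_0$. For such $\eta$, with $K=\frac12\rho_2\int|\nabla\varphi|^2$,
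$$\Big|U\rho_2\int\varphi_x\Big|\le|U|\sqrt{2Km(\eta)}\le\nu\,(K+\mathcal V).$$
By (2.4), $(1-\nu)\mathcal X\le\mathcal H\le2\mathcal X$.

Lemma 2.2 now gives $\mathcal X(t)\le2(1-\nu)^{-1}\mathcal X(t_0)$ for as long as $\mathcal V(\eta)\le\varepsilon_0$. Take $\varepsilon=(1-\nu)\varepsilon_0/4$. Since $\mathcal V(\eta(t))$ is continuous and at most $\mathcal X(t)$, it never exceeds $\varepsilon_0/2$. The last assertion follows by letting $t_0\to-\infty$. ∎

## 4. Accessibility of steady waves

A *subsolution* is a smooth quadruple $(\eta,v,p,R)$, with $R$ a symmetric positive semidefinite matrix field, such that
$$\left\{\begin{array}{ll}\rho_1(v_t+v\cdot\nabla v)+\operatorname{div}(pI+R)=0,\quad\operatorname{div}v=0&\text{in }\Omega_1(t),\\ v\cdot N=\eta_t,\quad(pI+R)N=\Pi N&\text{on }y=\eta,\\ v_2=0,\quad R_{12}=0&\text{on }y=\ell .\end{array}\right.\tag{4.1}$$
One may think of $v$ as the mean wind and of $R$ as the Reynolds stress. We put $q=\frac12\operatorname{tr}R$. The quantities $\mathcal E$ and $\mathcal H$ of a subsolution are those of the state $(\eta,\varphi,v)$ increased by $\int_{\Omega_1}q$. Testing (4.1) with $v$ and using (2.5) gives
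$$\frac{d\mathcal E}{dt}=\int_{\Omega_1}\big(q_t+v\cdot\nabla q+R:\nabla v\big).\tag{4.2}$$
A *relaxed wave* $W=(\eta,c,v,p,R)$ is a subsolution depending only on $(x-ct,y)$. If $R=0$, it is a steady wave.

**Theorem 4.1 (Accessibility).** *Let $W_s$, $0<s\le1$, be a continuous, piecewise smooth path of relaxed waves with the following properties.*

(P1) *$\mathcal P(W_s)=MU$ and $\delta_s:=-\mathcal H(W_s)>0$ for all $s$.*

(P2) *As $s\to0$, $\eta_s\to0$ in $C^\infty$, $v_s\to U\mathbf e_1$ uniformly, $c_s$ stays bounded, $\delta_s\to0$, and*
$$|R_s|\le C\delta_s,\qquad\big|(v_s-c_s\mathbf e_1)\cdot\nabla q_s+R_s:\nabla v_s\big|\le C\delta_s^{3/2}.$$

(P3) *$R_s=0$ at $s=1$.*

*Then the wind $U$ generates $W_1$. The solution satisfies (2.3) with equality outside the time interval $[-1,0]$.*

For a path of steady waves, the two bounds in (P2) and the condition (P3) hold trivially.

### 4.1. Stresses and fluxes

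Fix $\ell_1<\ell_0<\ell$, and choose $\omega\in C_c^\infty(\ell_1,\ell_0)$ with $\int\omega=1$. Put $\chi(y)=\int_y^\ell\omega$.

**Lemma 4.2 (Stresses).** *Let $\eta<\ell_1$.*

(a) *Let $F$ on $\overline{\Omega_1}$ and $b$ on $\mathbb T$ be smooth vector fields with $\int_{\Omega_1}F_1+\int b_1\,dx=0$. There is a smooth symmetric $\Sigma$ with $\operatorname{div}\Sigma=F$, $\Sigma N=b$ on the interface, and $\Sigma_{12}=0$ on the lid. It is linear in $(F,b)$ and inherits smooth dependence on parameters. If $F=0$, then $\Sigma$ is a multiple of $I$ for $y\ge\ell_0$, and $|\Sigma|\le C\|b\|_{C^1}$ with $C$ independent of $\ell$.*

(b) *If $h$ is smooth and $\int_{\Omega_1}h=0$, there is a smooth $f$ with $\operatorname{div}f=h$ that is tangent to the interface and the lid and satisfies $|f|\le C\|h\|_\infty$.*

*Proof.* (a) Subtracting a constant multiple $b_0N$ from $b$, and adding $b_0I$ to $\Sigma$ at the end, we may assume that also $\int F_2+\int b_2=0$. Let $B(x)$ be the periodic function of mean zero with $B'=b_1+\int_\eta^\ell F_1\,dy$. Put
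$$\Sigma_{11}=\omega B,\qquad\Sigma_{12}=\chi B'-\int_y^\ell F_1\,dy,\qquad\Sigma_{22}=\int_y^\ell(\partial_x\Sigma_{12}-F_2)\,dy .$$
Then $\operatorname{div}\Sigma=F$, $\Sigma\mathbf e_2=0$ on the lid, and $(\Sigma N)_1=b_1$ on the interface.

By the divergence theorem, $b_2-(\Sigma N)_2$ has mean zero. It therefore equals $A''$ for a periodic function $A(x)$ of mean zero. Adding the divergence-free tensor
$$\begin{pmatrix}A\chi''&-A'\chi'\\-A'\chi'&A''\chi\end{pmatrix}$$
corrects the second component of $\Sigma N$. The other assertions are read off from the formulas.

(b) Take for $f$ the first row of the first tensor above, with $F_1=h$ and $b_1=0$. ∎

### 4.2. From subsolutions to solutions

**Lemma 4.3 (Convex integration; cf. [11]).** *Let $(\eta,v,p,R)$ be a subsolution on $\mathbb R$. Suppose that*
$$q_t+v\cdot\nabla q+R:\nabla v+\operatorname{div}f=-D,\qquad D\ge0,\tag{4.3}$$
*where $f$ is smooth and tangent to the interface and the lid. Suppose also that, for a continuous function $\mu(t)\ge0$ and a constant $C$,*
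$$C^{-1}\mu I\le R\le C\mu I,\qquad|f|\le C\mu^{3/2}.\tag{4.4}$$
*Then there is a dissipative solution $(\eta,u,p)$ with $|u-v|\le\Lambda\sqrt\mu$, where $\Lambda$ depends only on $C$ and $\rho_1$. The left side of (2.3) equals $\int_{\rm air}D\xi$.*

*Proof.* Dividing by $\rho_1$, we may take $\rho_1=1$. We use the unknowns $z=(u,T,F)\in\mathbb R^2\times\mathrm{Sym}_2\times\mathbb R^2\cong\mathbb R^7$ and the linear system
$$\operatorname{div}u=0,\qquad u_t+\operatorname{div}T=0,\qquad\tfrac12(\operatorname{tr}T)_t+\operatorname{div}F=0.\tag{4.5}$$
At a point $X=(x,y,t)$ define
$$Z_X(a)=\big(a,\ a\otimes a,\ (\tfrac12|a|^2+p(X))a\big),\qquad K_X=\{Z_X(a):|a-v(X)|\le\Lambda\sqrt{\mu(t)}\},$$
$$z_0=\big(v,\ v\otimes v+R,\ (\tfrac12|v|^2+q+p)v+Rv+f\big).$$
Integrate by parts using (4.1) and (4.3). This shows that (2.1)–(2.3) hold with the components of $z_0$ in place of those of $Z_X(u)$, the left side of (2.3) being $\int D\xi$. The same is true after adding to $z_0$ any weak limit of smooth solutions of (4.5) that are compactly supported in the open air region.

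Where $\mu=0$, we already have $z_0=Z_X(v)$. It therefore suffices to modify $z_0$ in this way on each bounded open set
$$\mathcal G=\{X\text{ in the air}:\ \mu(t)>0,\ n<t<n+1\},\qquad n\in\mathbb Z,$$
so that the result lies in $K_X$ almost everywhere.

*Step 1: choice of $\Lambda$.* Let $K^\Lambda=\{(w,w\otimes w,\frac12|w|^2w):|w|\le\Lambda\}$. The substitution $a=v+\sqrt\mu\,w$ gives $K_X=\mathcal A_XK^\Lambda$, where $\mathcal A_X$ is an invertible affine map depending continuously on $X\in\mathcal G$. Moreover $z_0=\mathcal A_X(0,R/\mu,f/\mu^{3/2})$.

We claim that every point $(0,R',f')$ with $R'>0$ is interior to $\operatorname{conv}K^\infty$. If not, some nonconstant affine function is nonnegative on $K^\infty$ and nonpositive at this point. On $K^\infty$ it has the form
$$a_0+b\cdot w+w\cdot Bw+|w|^2\,b'\cdot w .$$
Nonnegativity forces $b'=0$, $B\ge0$ and $a_0\ge0$. Its value at the point is $a_0+B:R'\le0$, so $a_0=0$ and $B=0$. Then $b=0$ as well, a contradiction.

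The interiors of the sets $\operatorname{conv}K^\Lambda$ increase to the interior of $\operatorname{conv}K^\infty$. By (4.4) and compactness, one value of $\Lambda$ gives $z_0(X)\in\operatorname{int}\operatorname{conv}K_X$ wherever $\mu>0$.

*Step 2: segments.* On $\operatorname{conv}K_X$ the variance $\operatorname{Var}z=\operatorname{tr}T-|u|^2$ is nonnegative, and it vanishes only on $K_X$. Let $z$ be an interior point. By Carathéodory's theorem, $z=\sum_{i=1}^8\lambda_iZ_X(a_i)$, and we take $\lambda_1$ to be the largest weight. With $r_0=2\Lambda\sup_{\mathcal G}\sqrt\mu$,
$$\operatorname{Var}z\le\sum_i\lambda_i|a_i-a_1|^2\le7r_0\max_j\lambda_j|a_j-a_1| .$$
For a maximizing $j$, put $\bar z=\frac12\lambda_j\big(Z_X(a_j)-Z_X(a_1)\big)$. The points $z\pm2\bar z$ lie in $\operatorname{conv}K_X$, so the segment $[z-\bar z,z+\bar z]$ lies in the interior. Its velocity component satisfies $|\bar u|\ge\operatorname{Var}z/(14r_0)$.

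*Step 3: localized waves.* Rotate the coordinates so that $a_j$ and $a_1$ have the same second component $w$. For some numbers $\zeta_1,\zeta_2,\zeta_3$,
$$\bar u=(\zeta_1,0),\qquad\bar T=\begin{pmatrix}\zeta_2&w\zeta_1\\w\zeta_1&0\end{pmatrix},\qquad\bar F=(\zeta_3,\tfrac12w\zeta_2).$$
For arbitrary smooth functions $A,B,H$, the fields
$$u=(A_{yy},-A_{xy}),\qquad T=\begin{pmatrix}B_{yy}&-A_{yt}-B_{xy}\\-A_{yt}-B_{xy}&2A_{xt}+B_{xx}\end{pmatrix},$$
$$F=\big(-A_{tt}-\tfrac12B_{xt}+H_y,\ -\tfrac12B_{yt}-H_x\big)$$
solve (4.5). Given a cutoff $\xi$, let $h=-n^{-2}\xi\cos n(y-wt)$ and take $A=\zeta_1h$, $B=\zeta_2h$, $H=(\zeta_3+w^2\zeta_1)h_y$. This gives a compactly supported solution equal to $\bar z\,\xi\cos n(y-wt)+O(1/n)$ as $n\to\infty$.

*Step 4: conclusion.* Let $\mathcal Y_0$ be the set of $z$ such that $z-z_0\in C_c^\infty(\mathcal G)$ solves (4.5) and $z(X)\in\operatorname{int}\operatorname{conv}K_X$ throughout $\mathcal G$. Let $\mathcal Y$ be its weak closure in $L^2(\mathcal G)$. This is a compact metrizable space, and its elements lie in $\operatorname{conv}K_X$ almost everywhere.

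Let $z\in\mathcal Y_0$. By continuity, the segment chosen in Step 2 at one point remains admissible on a small ball around that point. Choose finitely many disjoint balls of this kind that carry half of $\int(\operatorname{Var}z)^2$ and on which $\operatorname{Var}z$ varies by at most a factor of two. Adding the waves of Step 3 yields $z^n\in\mathcal Y_0$ with
$$z^n\rightharpoonup z,\qquad\liminf_n\|z^n-z\|_2^2\ge c\int_{\mathcal G}(\operatorname{Var}z)^2,\tag{4.6}$$
where $c>0$ does not depend on $z$.

The $L^2$ norm is lower semicontinuous on $\mathcal Y$, so by Baire's theorem it has a point of continuity $z$. Every sequence in $\mathcal Y$ that converges weakly to $z$ then converges strongly. Approximate $z$ by elements of $\mathcal Y_0$, apply (4.6) to each, and take a diagonal sequence. This gives $\int(\operatorname{Var}z)^2=0$. Hence $z\in K_X$ almost everywhere. ∎

### 4.3. Proof of accessibility

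*Proof of Theorem 4.1.* Choose $\ell_1<\ell_0<\ell$ with $\eta_s<\ell_1$ for all $s$. Choose $1=s_0>s_1>\dots\to0$ containing the break points of the path. Let $-1=t_0>t_1>\dots$, where the lengths $T_n=t_{n-1}-t_n\ge1$ will be taken large.

On $[t_n,t_{n-1}]$, let $s(t)$ increase from $s_n$ to $s_{n-1}$ along a rescaled copy of a fixed smooth step that is constant near its ends. Put $s=1$ for $t\ge-1$. Let $\dot x_0=c_{s(t)}$. From now on, the profiles of $W_s$ are evaluated at $s=s(t)$ and $(x-x_0(t),y)$.

We call a function *negligible* if, on each interval $[t_n,t_{n-1}]$, it is a polynomial without constant term in $\dot s,\ddot s,\dots$, with coefficients smooth in $(s,x-x_0,y)$. Such a function and each of its derivatives is bounded there by $C_n/T_n$, with $C_n$ independent of the lengths.

*The mean flow.* Take $\eta=\eta_s$, so that $\eta_t=-c_s\eta_x+\dot s\,\partial_s\eta_s$. Then $\varphi=c_s\varphi_{\eta_s}+\dot s\tilde\varphi_s$, where $\tilde\varphi_s$ has Neumann data $\partial_s\eta_s$. The difference between $\Pi$ and the pressure $\Pi_s$ of $W_s$ is negligible. Put
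$$v=v_s+\dot s\,\nabla^\perp\big(\chi(y)a(x)+(1-\chi(y))a_0\big),\qquad a'=-\partial_s\eta_s .$$
This field is divergence free and satisfies the kinematic conditions in (4.1). The constant $a_0=a_0(s)$ contributes $\rho_1La_0\dot s$ to the momentum. We choose it so that the momentum terms proportional to $\dot s$ cancel, and then $\mathcal P\equiv MU$.

*The stress.* Since $W_s$ is a relaxed wave, the errors
$$F=-\rho_1(v_t+v\cdot\nabla v)-\operatorname{div}(p_sI+R_s),\qquad b=(\Pi-\Pi_s)N$$
are negligible. By the divergence theorem and (2.5), $\int F_1+\int b_1=-d\mathcal P/dt=0$. Lemma 4.2(a) provides a negligible $\Sigma$. For any smooth $\mu(t)$, the choice
$$R=R_s+\Sigma+\mu I,\qquad p=p_s-\mu$$
then solves (4.1).

For $t\le-1$, define $\mu$ by requiring $\mathcal E=\frac12MU^2$, the energy of the laminar flow. By (P1), $\ell L\mu-\delta_s$ is negligible, and so is $\dot\mu$. On each interval $\delta_s$ has a positive lower bound. For large $T_n$ we therefore have
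$$\tfrac12\delta_s\le\ell L\mu\le2\delta_s,\qquad|\Sigma|\le\tfrac12\mu .$$
Together with (P2), this gives the first bound in (4.4).

*The flux.* Let $h=q_t+v\cdot\nabla q+R:\nabla v$. For $t\le-1$ it has zero integral, by (4.2). Since $I:\nabla v=0$, it differs by a negligible function from $(v_s-c_s\mathbf e_1)\cdot\nabla q_s+R_s:\nabla v_s$. Increasing $T_n$ if necessary, we get $|h|\le C\mu^{3/2}$. Here we use (P2) for small $s$ and compactness for the remaining $s$. Lemma 4.2(b), applied to $-h$, gives (4.3) with $D=0$ and the second bound in (4.4).

*The last stage.* Near $t=-1$ we have $s=1$, $R=\mu I$ with $\mu$ constant, and $f=0$. Let $\mu$ decrease smoothly to zero on $[-1,0]$ and vanish afterwards. Then (4.3) holds for $t\ge-1$ with $f=0$ and $D=-\dot\mu\ge0$.

Lemma 4.3 now gives a dissipative solution on $\mathbb R$. It is a translate of $W_1$ for $t\ge0$. As $t\to-\infty$ we have $|u-v|\le\Lambda\sqrt\mu\to0$. If the $T_n$ grow fast enough, the negligible parts of $v$ and $\nabla\varphi$ also tend to zero. The convergence required in Definition 2.3 follows from (P2). ∎

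## 5. Generation above the minimum speed

In this section we assume
$$3\rho_1\le\rho_2\tanh(k_1\ell).\tag{5.1}$$
For air and water this holds whenever $\ell\ge L/1000$.

**Theorem 5.1 (Generation).** *Assume (5.1) and $U>c_*$. If $\sigma=0$, in which case $c_*=0$, assume also that $U<U_{k_1}$. There are a wavenumber $k$ and a curve of steady waves $W_s$, $0<s\le s_0$, irrotational in both fluids, with*
$$\eta_s=s\cos kx+O(s^2),$$
*such that the wind $U$ generates every $W_s$.*

Together with Theorem 3.1, this shows that $c_*$ is the exact threshold for nonlinear stability when $\sigma>0$. For $\sigma=0$ and $d<\infty$, the $W_s$ are irrotational lidded waves of the kind constructed in [20, §3], with a different choice of fixed parameters.

### 5.1. Linearized problem

**Lemma 5.2 (Choice of mode).** *Under the hypotheses of Theorem 5.1, there are $k$ and $c\in(0,U)$ with $D_k(c)=0$, $D_k'(c)>0$, and $D_{nk}(c)\neq0$ for all $n\ge2$.*

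*Proof.* By (5.1), $\beta_j\le\alpha_j/3$ for all $j$, so $U_j\ge2c_j$. Note that $\alpha_j$ and $\beta_j$ increase with $j$, while $\alpha_j/j$ does not increase.

If $c_k<U<U_k$, then $D_k$ has two real roots and $D_k(U)>0$. The vertex of this parabola lies in $(0,U)$. Hence the larger root $c$ lies in $(0,U)$, and $D_k'(c)>0$.

Let $\sigma>0$. Since $c_j\to\infty$, there is a largest $k$ with $c_k<U$. As $\gamma_{k+k_1}<4\gamma_k$, we have $U\le c_{k+k_1}<2c_k\le U_k$. For $j>k$ we have $D_j(U)\le0$ and
$$D_j(c)-D_j(U)=(U-c)\big(\beta_j(U-c)-\alpha_j(U+c)\big)<0 ,$$
so $D_j(c)<0$.

Let $\sigma=0$, and take the smallest $k$ with $c_k<U$. If $k=k_1$, then $U<U_k$ by hypothesis. Otherwise $U\le c_{k-k_1}\le\sqrt2\,c_k<U_k$. Since $\gamma_j$ is constant, $D_j(c)>D_k(c)=0$ for $j>k$. ∎

### 5.2. Local bifurcation at fixed momentum

**Lemma 5.3 (Small waves).** *Let $c>0$ be a simple root of $D_k$ with $D_{nk}(c)\ne0$ for $n\ge2$. There is a smooth curve of irrotational steady waves $W_s$, $|s|\le s_0$, with $\mathcal P=MU$, speed $c+O(s)$, profile $s\cos kx+O(s^2)$, and*
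$$\mathcal H(W_s)=-\tfrac14L\,(U-c)\,D_k'(c)\,s^2+O(s^3).\tag{5.2}$$

*Proof.* Let $\Psi_\eta$ be harmonic in $\Omega_1$, equal to $0$ on the interface and to $\ell$ on the lid. For a trial speed $\hat c$, set
$$v=\hat c\,\mathbf e_1+\lambda\nabla^\perp\Psi_\eta,\qquad\lambda=U-\hat c-\frac{\hat c\,m(\eta)}M .$$
Then $\mathcal P=M(\hat c+\lambda)+\hat c\,m(\eta)=MU$. By Bernoulli's law and (2.8), we have a steady wave exactly when
$$\mathcal F(\hat c,\eta):=\tfrac12\hat c^2m'(\eta)-\mathcal V'(\eta)+\tfrac12\rho_1\lambda^2|\nabla\Psi_\eta|^2\big|_{y=\eta}$$
vanishes modulo constants.

Let $X^n$ be the space of even, $2\pi/k$-periodic functions modulo constants with $\sum_j j^{2n}e^{2j}|\eta_j|^2<\infty$. We represent $\eta$ with mean zero. Flattening the layers and summing a Neumann series shows in the standard way that $\mathcal F$ is analytic near $(c,0)$. It maps $\mathbb R\times X^4$ into $X^2$ if $\sigma>0$, and into $X^3$ if $\sigma=0$. The exponential weight does not affect this argument, because the flat problems are solved by Fourier multipliers and the weighted Sobolev spaces are algebras. It serves only to make the solutions smooth.

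We have $\mathcal F(\hat c,0)=0$, and $\mathcal F_\eta(\hat c,0)$ multiplies $\cos jx$ by $D_j(\hat c)$. For large $j$, $|D_j(c)|$ is comparable to $j^2$ if $\sigma>0$ and to $j$ if $\sigma=0$. Thus the kernel of $\mathcal F_\eta(c,0)$ is spanned by $\cos kx$, and its range is the orthogonal complement of $\cos kx$. Transversality is the condition $D_k'(c)\ne0$. Theorem A.1 gives the curve.

Along the curve, $\hat c+\lambda-U=O(s^2)$ and $\rho_1\int|\nabla^\perp\Psi_\eta-\mathbf e_1|^2=\frac12\beta_kLs^2+O(s^3)$. By (2.4) and (2.7),
$$\mathcal H=\tfrac14Ls^2\big[\beta_k(U-c)^2+\alpha_k(c^2-2Uc)+\gamma_k\big]+O(s^3).$$
Substituting $\gamma_k=\alpha_kc^2+\beta_k(U-c)^2$ gives (5.2). ∎

*Proof of Theorem 5.1.* Take $k$ and $c$ from Lemma 5.2. By (5.2), $\mathcal H(W_s)<0$ for small $s>0$. Apply Theorem 4.1 to each initial segment of the curve. ∎

**Remark 5.4 (Sheared winds).** The threshold is a property of the uniform wind. Let $\sigma>0$, and let $U(y)$ be smooth and nonconstant, with mean $\bar U\ge0$. The proof of Theorem 4.1 applies unchanged to this laminar flow, with $\delta_s$ the drop in $\mathcal E$ from its laminar value.

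The profiles $(1-s)U+s\bar U$ form a path of steady flows with constant momentum and decreasing energy. We may continue it by a short piece of the curve of Lemma 5.3 for the wind $\bar U$, with any large $k$. The hypotheses of that lemma hold because $U_k\to\infty$ and $D_j(c)/j$ is strictly decreasing for $j\ge\sqrt{G/\sigma}$. So every sheared wind generates waves, however weak it is. This is closer in spirit to Phillips' theory [16], in which turbulent pressure drives the surface.

## 6. Waves of large amplitude

Fix $L,d,\rho_2,G,\sigma$. A *Stokes arc* is a continuous, piecewise smooth path of Stokes waves $(\eta_s,c_s)$, $0\le s\le S$, with $c_s>0$, $\eta_s\ne0$ for $s>0$, and $\eta_s=s\cos kx+O(s^2)$. By (2.7) and (2.8), its initial speed is the linear speed $c_k$. The energy and momentum of the water wave are
$$E_s=\tfrac12c_s^2m(\eta_s)+\mathcal V(\eta_s),\qquad P_s=c_sm(\eta_s).$$

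**Theorem 6.1 (Large waves).** *Fix $U$, $M$ and a Stokes arc such that $c_k<U$ and*
$$E_s+\frac{P_s^2}{2M}<UP_s\qquad\text{for }0<s\le S.\tag{6.1}$$
*For all sufficiently small $\rho_1$, with $\ell=M/(\rho_1L)$, the wind $U$ generates a steady wave whose water flow is exactly the Stokes wave $(\eta_S,c_S)$. Its air flow is parallel and equals $c_S\mathbf e_1$ near the interface. If $P_S=M(U-c_S)$, the air velocity is $c_S\mathbf e_1$ everywhere.*

*Conversely, for any $\rho_1$, the water wave of any generated steady wave satisfies $E+P^2/(2M)\le UP$.*

**Remark 6.2.** By (2.7), $E_s/P_s\to c_k$ as $s\to0$. Hence (6.1) holds on any given arc once $U>\sup E_s/P_s$ and $M$ is large. For $\sigma=0$ and $d=\infty$, every finite initial piece of the global curve of Stokes waves in [4] is a Stokes arc. The theorem therefore reaches waves arbitrarily far along the curve that leads to the wave of greatest height.

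### 6.1. A path of relaxed waves

We first increase $s$ from $0$ to $S$ with $\theta=0$. We then keep $s=S$ and increase $\theta$ from $0$ to $1$, which brings the lower air to rest relative to the wave. Throughout this subsection, constants are independent of $\rho_1$ and $\ell$.

Fix $\max\eta_s<\ell_1<\ell_0$ and let $\ell\ge\ell_0+1$. Choose a smooth $Y(y)$ with $Y=0$ for $y\le\ell_1$ and $Y=y$ for $y\ge\ell_0$. Since $\beta_k=O(\rho_1)$, the polynomial $D_k$ has a root $c_k+\epsilon$ with $\epsilon=O(\rho_1)$. Put
$$\eta=\eta_s,\qquad c=c_s+(1-\theta)\epsilon,\qquad\lambda=U-c-\frac{c\,m(\eta)}M,\qquad Z(y)=\frac{\sinh k(\ell-y)}{\sinh k\ell},$$
$$w=-\nabla^\perp\Big(\frac{\eta(x)Z(y)}{Z(\eta(x))}\Big),\qquad w^0=-\nabla^\perp\big(sZ(y)\cos kx\big).$$
The mean wind is $v=c\,\mathbf e_1+V$, where
$$V=V_\parallel(y)\,\mathbf e_1+(1-\theta)\lambda w,\qquad V_\parallel=\lambda(1-\theta+\theta Y').$$
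The stream function of $V$ is $\lambda[(1-\theta)(y-\eta Z/Z(\eta))+\theta Y]$. It equals $0$ on the interface and $\lambda\ell$ on the lid. Hence the kinematic conditions hold, and $\mathcal P=M(c+\lambda)+cm(\eta)=MU$. Also $w=O(se^{-ky})$ and $w-w^0=O(s^2e^{-ky})$, together with their derivatives.

**Lemma 6.3 (Small stress).** *There are $p$ and $R$, depending smoothly on the parameters along each smooth piece of the path, that make $(\eta,c,v,p,R)$ a relaxed wave with*
$$q=C_0(1-\theta)\rho_1s^2e^{-ky}.$$

*Proof.* Since $(\eta_s,c_s)$ is a Stokes wave, (2.8) lets us take $\Pi=\frac12(c^2-c_s^2)m'(\eta)$. Define
$$\Sigma_0=-\rho_1\Big[V\otimes V-V_\parallel^2\,\mathbf e_1\otimes\mathbf e_1-(1-\theta)\lambda^2\big(\mathbf e_1\otimes w^0+w^0\otimes\mathbf e_1-w^0_1I\big)\Big].$$
The field $w^0$ is free of divergence and curl, so the tensor in the last parentheses is divergence free. Therefore $\operatorname{div}\Sigma_0=-\rho_1V\cdot\nabla V$. Moreover $(\Sigma_0)_{12}=0$ on the lid.

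Put $b=\Pi N-\Sigma_0N$ on the interface, and let $\Sigma^\circ$ denote the trace-free part of a tensor $\Sigma$. We claim that
$$|\Sigma_0^\circ|\le C(1-\theta)\rho_1s^2e^{-ky},\qquad\|b\|_{C^1}\le C(1-\theta)\rho_1s^2.\tag{6.2}$$
For $s=S$ this is immediate from the formulas. For $\theta=0$ we have
$$\Sigma_0=-\rho_1\lambda^2w^0_1I+O(\rho_1s^2e^{-ky}),$$
which gives the first bound. On the interface, $-\rho_1\lambda^2w_1^0=-\beta_k\lambda^2s\cos kx+O(\rho_1s^2)$. By (2.7),
$$\Pi=\alpha_k(c^2-c_s^2)\,s\cos kx+O(\rho_1s^2).$$
Finally,
$$\alpha_k(c^2-c_s^2)+\beta_k\lambda^2=D_k(c_k+\epsilon)+O(\rho_1s)=O(\rho_1s).$$
The terms of first order in $b$ therefore cancel, which proves (6.2).

The water momentum of a translating interface is constant, so $\int\Pi\eta_x=0$ by (2.5). Also $\int(\Sigma_0N)_1\,dx=\rho_1\int\operatorname{div}(V_1V)=0$. Hence $\int b_1=0$, and Lemma 4.2(a) with $F=0$ gives $\Sigma_1$ with $\Sigma_1N=b$.

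The tensor $\Sigma=\Sigma_0+\Sigma_1$ satisfies the first bound of (6.2) as well. For large $C_0$, the matrix $R=\Sigma^\circ+qI$ is therefore positive semidefinite. With $p=\frac12\operatorname{tr}\Sigma-q$ we have $pI+R=\Sigma$, and (4.1) holds. ∎

### 6.2. Proof of generation

*Proof of Theorem 6.1.* The mean of $v-U\mathbf e_1$ in the $x$-direction over $\Omega_1$ is $-cm(\eta)/M$. After this constant is subtracted, the remainder is $O(se^{-ky})$. By (2.4) and Lemma 6.3, along the whole path
$$\mathcal H=E_s+\frac{P_s^2}{2M}-UP_s+O(\rho_1s^2).$$
By (6.1), (2.7) and $c_k<U$, the main term is at most $-2b_0s^2$ for some $b_0>0$. For small $\rho_1$ we get $\mathcal H\le-b_0s^2$, which is (P1).

As $s\to0$ we have $R=O(s^2)$, $\nabla v=O(s)$ and $v_2=O(s)$, and $q$ depends only on $y$. This gives (P2). At $\theta=1$ we have $R=0$ and $v=(c_S+\lambda Y')\mathbf e_1$, where $\lambda=0$ if $P_S=M(U-c_S)$. Theorem 4.1 now proves the first part.

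Conversely, a generated wave has $\mathcal P=MU$ and $\mathcal H\le0$, by Lemma 2.2. Thus $\rho_1\int(u_1-U)=-P$, and so $\rho_1\int|u-U\mathbf e_1|^2\ge P^2/M$. Insert this in (2.4). ∎

## 7. A stable final state

The waves of Theorem 5.1 may lose more energy and grow further. When the mass of the air is small, we can identify the state in which growth must stop.

**Theorem 7.1 (Ground state).** *Let $\sigma>0$ and $U>c_*$, and suppose that $c_k=c_*$ for exactly one $k$. For all sufficiently small $M$, with $\ell\ge1$, there is a nontrivial Stokes wave $(\bar\eta,\bar c)$ such that the steady wave $W_*$ with this water flow and air velocity $\bar c\,\mathbf e_1$ has the following properties.*

(a) *Up to translation, $W_*$ is the unique minimizer of $\mathcal E$ among all states with $\mathcal P=MU$.*

(b) *For every $\varepsilon>0$ there is $\delta>0$ such that every state with $\mathcal E\le\mathcal E(W_*)+\delta$ and $|\mathcal P-MU|\le\delta$ satisfies*
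$$\inf_{x_0}\|\eta-\bar\eta(\cdot-x_0)\|_{W^{1,1}}+\|u-\bar c\,\mathbf e_1\|_{L^2}+\|\nabla\varphi-\bar c\,\nabla\varphi_\eta\|_{L^2}\le\varepsilon .$$
*By Lemma 2.2, $W_*$ is therefore orbitally stable among dissipative solutions.*

(c) *If $M$ is fixed and $\rho_1$ is sufficiently small, the wind $U$ generates $W_*$.*

### 7.1. The reduced energy

In this section $o(1)$ refers to $M\to0$. Put $r=U/c_*-1>0$.

The bifurcation argument of Lemma 5.3, with the air term omitted, gives a small Stokes arc starting from speed $c_*$. The $k$-th harmonic of $\eta_s$ is exactly $s\cos kx$. By (2.7) and the intermediate value theorem, there is $\bar s=O(\sqrt M)$ for which $(\bar\eta,\bar c)=(\eta_{\bar s},c_{\bar s})$ and $\bar m=m(\bar\eta)$ satisfy $\bar c\,(M+\bar m)=MU$. Then
$$\bar c=c_*+o(1),\qquad\bar m=(r+o(1))M,\qquad\mathcal V(\bar\eta)=(\tfrac12c_*^2+o(1))\,\bar m .\tag{7.1}$$

The momentum is the inner product, for the kinetic energy, of $(u,\nabla\varphi)$ with $(\mathbf e_1,\nabla\varphi_\eta)$. So for any state, with $c=\mathcal P/(M+m(\eta))$,
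$$\mathcal E=\mathcal V(\eta)+\frac{\mathcal P^2}{2(M+m(\eta))}+\tfrac12\rho_1\int|u-c\,\mathbf e_1|^2+\tfrac12\rho_2\int|\nabla\varphi-c\nabla\varphi_\eta|^2 .\tag{7.2}$$
We are led to study
$$J(\eta)=\mathcal V(\eta)+\frac{M^2U^2}{2(M+m(\eta))}=\max_c\Phi(\eta,c),\qquad\Phi(\eta,c)=\mathcal V(\eta)+cMU-\tfrac12c^2(M+m(\eta)).$$
Note that $\mathcal E(W_*)=J(\bar\eta)=\Phi(\bar\eta,\bar c)$. Fix $\vartheta>0$ as in Lemma 3.2, with $\vartheta\le4r/(1+r)$.

**Lemma 7.2 (Coercivity).** *Let $M$ be small. If $J(\eta)\le J(\bar\eta)+M^2$, then after a translation of $\eta$,*
$$J(\eta)-J(\bar\eta)\ge\tfrac12\vartheta\,\mathcal V(\eta-\bar\eta).$$

*Proof.* Put $X=2\mathcal V(\eta)/(c_*^2M)$ and $Y=m(\eta)/M$. By the hypothesis and (7.1),
$$X+\frac{(1+r)^2}{1+Y}\le1+2r+o(1).$$
In particular $\mathcal V(\eta)=O(M)$. Lemma 3.2(b), centered at the flat interface, gives $Y\le X+o(1)$. Since
$$X+\frac{(1+r)^2}{1+X}=1+2r+\frac{(X-r)^2}{1+X},$$
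we conclude that $X=r+o(1)$, and then that $Y=r+o(1)$.

Parts (b) and (c) of Lemma 3.2 now force $\mathcal V_k(\eta)=(1+o(1))\mathcal V(\eta)$. After a translation, the $k$-th harmonic of $\eta$ is therefore $(1+\tau)\bar s\cos kx$ with $\tau=o(1)$. Put $h=\eta-\bar\eta$. By (3.1), $\mathcal V(h)=o(1)$. By (2.7) and (3.1),
$$\mathcal V_k(h)=(\tfrac12c_*^2+o(1))\,\bar m\tau^2,\qquad\int m'(\bar\eta)h=(2+o(1))\,\bar m\tau+O\big(\bar s^2\mathcal V(h)^{1/2}\big).\tag{7.3}$$
Lemma 3.2(c) also gives $\bar s|\tau|=O(\mathcal V(h)^{1/2})$.

Take $c=\bar c-K\tau$ with $K=2c_*r/(1+r)$. Since $(\bar\eta,\bar c)$ is a Stokes wave, $\int\mathcal V'(\bar\eta)h=\frac12\bar c^2\int m'(\bar\eta)h$. Parts (a) and (b) of Lemma 3.2 then give
$$\Phi(\eta,c)-J(\bar\eta)\ge-\tfrac12(M+\bar m)K^2\tau^2+\tfrac12(\bar c^2-c^2)\int m'(\bar\eta)h+(\vartheta-o(1))\mathcal V(h)-\vartheta\mathcal V_k(h).$$
By (7.1) and (7.3), the first two terms on the right add up to
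$$\Big(2c_*K-\frac{1+r}{2r}K^2\Big)\bar m\tau^2+o(1)\mathcal V(h)=\frac{4r}{1+r}\mathcal V_k(h)+o(1)\mathcal V(h).$$
By the choice of $\vartheta$, this absorbs the term $-\vartheta\mathcal V_k(h)$. Since $J(\eta)\ge\Phi(\eta,c)$, the lemma follows. ∎

### 7.2. Proof of stability and generation

*Proof of Theorem 7.1.* Part (a) follows from (7.2) and Lemma 7.2.

For (b), fix $M$ and let $\delta\to0$. By (7.2), $J(\eta)\le J(\bar\eta)+C\delta$. Lemma 7.2 gives $J(\eta)\ge J(\bar\eta)$ and, after a translation, $\mathcal V(\eta-\bar\eta)\le C\delta$. By (3.1), $\eta\to\bar\eta$ in $W^{1,1}$, and hence $\mathcal V(\eta)\to\mathcal V(\bar\eta)$.

Since also $J(\eta)\to J(\bar\eta)$, we obtain $m(\eta)\to\bar m$. The speed $c$ in (7.2) therefore tends to $\bar c$, and the last two terms of (7.2) are $O(\delta)$. This proves (b).

For (c), we have $P_{\bar s}=M(U-\bar c)$. For $0<s\le\bar s$, (2.7) gives
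$$\frac{E_s}{P_s}+\frac{P_s}{2M}\le c_*+\tfrac12(U-c_*)+o(1)<U .$$
Theorem 6.1 applies to this arc and shows that the wind generates $W_*$. ∎

## Appendix

The following is the analytic form of the theorem of Crandall and Rabinowitz [7]; see also [4].

**Theorem A.1.** *Let $X,Y$ be Banach spaces, and let $\mathcal F$ be an analytic map from a neighborhood of $(c_0,0)\in\mathbb R\times X$ into $Y$ with $\mathcal F(c,0)=0$. Suppose that $\mathcal F_\eta(c_0,0)$ has kernel spanned by $\eta_0\neq0$ and closed range of codimension one, and that $\mathcal F_{c\eta}(c_0,0)\eta_0$ does not lie in this range. Let $X_0$ be a closed complement of the kernel. Then there are analytic functions $c(s)\in\mathbb R$ and $w(s)\in X_0$, defined for small $|s|$, with $c(0)=c_0$, $w(0)=0$, and*
$$\mathcal F\big(c(s),\,s\eta_0+sw(s)\big)=0 .$$
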